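# A note on the mean square of automorphic $L$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Motohashi's spectral decomposition of the mean square of the $L$-function of a cusp form on the full modular group. The mean square is the integral of one automorphic function along the diagonal subgroup. Once the constant terms at both ends of this path are subtracted, the spectral expansion can be integrated term by term at the central point itself, and the subtracted part is the main term. Maass forms and holomorphic forms are treated together.

**1.** We first fix the notation and list the classical facts to be used; for these see [3], [4], [6].

Put $\mathrm G=\mathrm{PSL}(2,\mathbb R)$, $\varGamma=\mathrm{PSL}(2,\mathbb Z)$,
$$
\mathrm n[x]=\begin{bmatrix}1&x\\&1\end{bmatrix},\quad
\mathrm a[y]=\begin{bmatrix}\sqrt y&\\&1/\sqrt y\end{bmatrix},\quad
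\mathrm k[\theta]=\begin{bmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{bmatrix},
$$
and $\mathrm w=\mathrm k[\pi/2]\in\varGamma$. In the coordinates $\mathrm g=\mathrm n[x]\mathrm a[y]\mathrm k[\theta]$ the measure is $d\mathrm g=dx\,dy\,d\theta/\pi y^2$, and the Casimir operator is $\Omega=y^2(\partial_x^2+\partial_y^2)-y\partial_x\partial_\theta$. The left invariant vector fields are combinations of $y\partial_x,y\partial_y,\partial_\theta$ with trigonometric polynomials in $\theta$ as coefficients, and conversely.

Throughout, $D$ is any fixed left invariant differential operator, $N$ is arbitrarily large, and $\varepsilon>0$ is arbitrarily small. We write $e(x)=\exp(2\pi ix)$, $d^\times y=dy/y$, and, for a function $F$ on $\varGamma\backslash\mathrm G$,
$$
F_n(\mathrm g)=\int_0^1F(\mathrm n[x]\mathrm g)e(-nx)\,dx,\qquad
Z^\pm(s,F)=\int_0^\infty F_{\pm1}(\mathrm a[y])y^s\,d^\times y .
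$$
Note that $F(\mathrm a[y])=F(\mathrm a[1/y]\mathrm w)$.

(a) The cuspidal subspace of $L^2(\varGamma\backslash\mathrm G)$ is the orthogonal sum of the joint eigenspaces $V$ of the Hecke operators. Each $V$ is generated under $\mathrm G$ by a Maass form, or by a holomorphic form of weight $2\ell\ge12$ and its complex conjugate. On $V$ we have $\Omega=\nu_V^2-\frac14$, with $\nu_V\in i\mathbb R$ or $\nu_V=\ell-\frac12$ respectively. There are $O(T^2)$ spaces with $|\nu_V|\le T$.

The eigenvalues $\lambda_V(n)$ are real, they obey the Hecke relations, and $|\lambda_V(q)|\le2\sqrt q$ for primes $q$. For smooth $F\in V$,
$$
F_{\pm n}(\mathrm g)=\frac{\lambda_V(n)}{\sqrt n}F_{\pm1}(\mathrm a[n]\mathrm g)\qquad(n\ge1).\tag{1}
$$
The series $H_V(s)=\sum\lambda_V(n)n^{-s}$ converges absolutely for $\operatorname{Re}s>1$. It extends to an entire function, of polynomial growth in vertical strips for each fixed $V$.

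(b) Let $E_p(\mathrm g,\nu)$, $p\in\mathbb Z$, be the Eisenstein series formed from $\phi_p(\mathrm g;\nu)=y^{1/2+\nu}e^{2ip\theta}$. It is meromorphic in $\nu$ and of moderate growth in $y$. On $\operatorname{Re}\nu=0$ it is regular, and $E_p(\cdot,\nu)=c_p(\nu)E_p(\cdot,-\nu)$ with $|c_p(\nu)|=1$.

Its constant term is $\phi_p(\cdot;\nu)+c_p(\nu)\phi_p(\cdot;-\nu)$. Its coefficients of index $\pm1$ are $\mathcal A^\pm\phi_p(\cdot;\nu)/\zeta(1+2\nu)$, where $\mathcal A^\pm$ is the improper integral
$$
\mathcal A^\pm\phi(\mathrm g)=\int_{-\infty}^\infty\phi(\mathrm w\mathrm n[x]\mathrm g)e(\mp x)\,dx .
$$
It satisfies (1) with $\lambda_\nu(n)=\sum_{ab=n}(a/b)^\nu$. These numbers also obey the Hecke relations, and their Dirichlet series is $H_\nu(s)=\zeta(s+\nu)\zeta(s-\nu)$. The function $1/\zeta(1+2\nu)$ has polynomial growth on $\operatorname{Re}\nu=0$.

(c) A continuous automorphic $F\ll(1+y)^{-N}$ has the $L^2$-expansion
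$$
F=c+\sum_VF^V+\int_{(0)}F^\nu\frac{d\nu}{4\pi i},\qquad
F^\nu=F^{-\nu}=\sum_p\langle F,E_p(\cdot,\nu)\rangle E_p(\cdot,\nu).\tag{2}
$$
Here $c$ is a constant, $F^V$ is the projection to $V$, and the sum over $p$ is taken after the integration.

(d) Sobolev's inequality gives $F(\mathrm g)\ll y^{1/2}\sum\|DF\|$ for smooth automorphic $F$ and $y\ge\frac12$. The sum runs over a basis of the operators of order at most $2$.

**2.** Fix one of the spaces $V$, call it $A$, and write $\lambda=\lambda_A$, $L=H_A$. Motohashi [11] uses a constant multiple of $L$, which only rescales the final formula.

The Rankin zeta-function $R(s)=\zeta(2s)\sum\lambda(n)^2n^{-s}$ converges for $\operatorname{Re}s>1$ and is meromorphic on $\mathbb C$. On $\operatorname{Re}s=\frac12$ it is regular and of polynomial growth. In the Maass case, the product $\Gamma(\frac s2)^2\Gamma(\frac s2+\nu_A)\Gamma(\frac s2-\nu_A)R(s)$ has only a simple pole at $s=0$, so that $R(0)=0$.

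Let $g$ be even, entire, real on $\mathbb R$, and $O((1+|t|)^{-N})$ in every horizontal strip. Our object is
$$
\mathcal M(A,g)=\int_{-\infty}^\infty|L(\tfrac12+it)|^2g(t)\,dt .
$$
It is the value at $(\frac12,\frac12)$ of the entire function
$$
I(u,v)=\int_{-\infty}^\infty L(u-it)L(v+it)g(t)\,dt .
$$
We put $z=u+v-1$. Implied constants may depend on $A,g,D,N,\varepsilon$ and are locally uniform in $(u,v)$. They never depend on $V,\nu,p$.

Let $\mathcal S$ be the space of smooth functions $h$ on $(0,\infty)^2$ for which all the norms
$$
\|h\|_N=\max_{i,j\le N}\sup\,(y_1+y_1^{-1})^N(y_2+y_2^{-1})^N\bigl|(y_1\partial_{y_1})^i(y_2\partial_{y_2})^jh\bigr|
$$
are finite. Choose a real $\omega\in C_c^\infty(0,\infty)$ with $\int\omega\,d^\times y=1$, and put
$$
h_{u,v}(y_1,y_2)=y_1^{1/2-v}y_2^{1/2-u}\,\hat g(\log(y_1/y_2))\,\omega(y_1+y_2),
$$
where $\hat g(x)=\int g(t)e^{-ixt}dt$. Every derivative of $\hat g$ is $O(e^{-N|x|})$, so $h_{u,v}\in\mathcal S$.

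**3.** Given $h\in\mathcal S$, we want a smooth automorphic function $\Psi$ such that
$$
\Psi(\mathrm n[x]\mathrm a[y])=\sum_{m,n\ge1}\frac{\lambda(m)\lambda(n)}{\sqrt{mn}}\,h(my,ny)\,e((m-n)x).\tag{3}
$$
Motohashi [10], [11] and Blomer and Harcos [1] obtained such functions from the Kirillov model and applied them to shifted convolution sums. The idea of integrating a product of two forms along the diagonal subgroup is due to Michel and Venkatesh [8, §4.5]; see also Reznikov [13]. It was carried out by Nelson [12] for Eisenstein series, and by Blomer, Jana and Nelson [2] for cusp forms.

We start from the same integral, but write $\Psi$ down directly. The averaging used for this is familiar from the proof that Kirillov models contain all test functions (cf. [7]).

Let $\varphi$ be the Maass or holomorphic form in $A$, scaled so that $W(y)=\varphi_1(\mathrm a[y])$ is $\sqrt yK_{\nu_A}(2\pi y)$ or $y^\ell e^{-2\pi y}$. For this single form we have, on all of $\mathrm G$,
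$$
D\varphi\ll(1+y)^{-N},\qquad D\varphi_{\pm1}\ll y^{1/2-\varepsilon}(1+y)^{-N}.
$$
Take a real $\chi\in C_c^\infty(0,\infty)$ with $\int\chi W\,d^\times y=1$. For $\mathrm b=\mathrm a[r]\mathrm n[\xi]$ put $d\mathrm b=d\xi\,d^\times r$ and $|\mathrm b|=(r+r^{-1})(1+|\xi|)$. Define
$$
\kappa(\mathrm b_1,\mathrm b_2)=\int_0^\infty\!\!\int_0^\infty h(y_1/r_1,y_2/r_2)\chi(y_1)\chi(y_2)e(\xi_2y_2-\xi_1y_1)\,dy_1dy_2,
$$
$$
\Psi(\mathrm g)=\iint\varphi(\mathrm{gb}_1)\overline{\varphi(\mathrm{gb}_2)}\,\kappa\,d\mathrm b_1d\mathrm b_2,\qquad
U(\mathrm g)=\sum_\pm\iint\varphi_{\pm1}(\mathrm{gb}_1)\overline{\varphi_{\pm1}(\mathrm{gb}_2)}\,\kappa\,d\mathrm b_1d\mathrm b_2 .
$$
Partial integration gives $\kappa\ll\|h\|_N(|\mathrm b_1||\mathrm b_2|)^{-N}$. Right translation by $\mathrm b$ multiplies $y$ and $1/y$ by $O(|\mathrm b|^2)$, and the entries of $\mathrm{Ad}(\mathrm b^{-1})$ are $O(|\mathrm b|^2)$. Hence
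$$
D\Psi\ll(1+y)^{-N},\qquad DU\ll y^{1-\varepsilon}(1+y)^{-N}.\tag{4}
$$

To check (3), insert the Fourier series of $\varphi$ and use $\mathrm n[x]\mathrm a[y]\mathrm b=\mathrm n[x+yr\xi]\mathrm a[yr]$. By Fourier inversion, the $\xi$-integrals in the term $(m,n)$ give $h(my,ny)\chi(myr_1)\chi(nyr_2)$ if $m,n>0$, and zero otherwise. The $r$-integrals against $W(myr_1)W(nyr_2)$ then equal $1$.

Parseval's identity and (1) also give
$$
\Psi_0(\mathrm g)=\sum_{n\ge1}\frac{\lambda(n)^2}nU(\mathrm a[n]\mathrm g).\tag{5}
$$

Each implied constant in (4) is bounded by a multiple of a single norm $\|h\|_{N'}$. The same will therefore hold for the estimates of Sections 4 and 5, which apply to every $h\in\mathcal S$.

Unless otherwise stated we now take $h=h_{u,v}$, so that everything depends holomorphically on $(u,v)$. Then
$$
I(u,v)=\int_0^\infty\Psi(\mathrm a[y])y^z\,d^\times y.\tag{6}
$$
Indeed, $\Psi(\mathrm a[y])=\Psi(\mathrm a[1/y]\mathrm w)$ decays rapidly at both ends, so the right side is entire. For $\operatorname{Re}u,\operatorname{Re}v>1$, both sides equal $\sum\lambda(m)\lambda(n)m^{-v}n^{-u}\hat g(\log(m/n))$.

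The elements $\gamma\mathrm n[x]\mathrm a[y]$, $\gamma\in\varGamma$, are dense in $\mathrm G$, because $\mathbb Q$ is dense in $\mathbb R$. Thus (3) determines $\Psi$ among continuous automorphic functions. Since $\hat g$ is real and even, it follows that $\Psi$ is real when $u=v=\frac12$. It also follows that exchanging $u$ and $v$ composes $\Psi$ with the automorphism $\iota:(x,y,\theta)\mapsto(-x,y,-\theta)$.

**4.** We estimate the cuspidal components. The projection to $V$ commutes with $D$, so
$$
\|D\Psi^V\|\le|\nu_V^2-\tfrac14|^{-N}\|\Omega^ND\Psi\|\ll(1+|\nu_V|)^{-N}.
$$
By (d), $D\Psi^V\ll(1+|\nu_V|)^{-N}y^{1/2}$ for $y\ge\frac12$. A function $F$ with $F_0=0$ is bounded by $y^{-j}\sup_x|(y\partial_x)^jF|$ for every $j$. Hence
$$
D\Psi^V\ll(1+|\nu_V|)^{-N}(1+y)^{-N},\tag{7}
$$
first for $y\ge\frac12$, and then everywhere by automorphy.

For $F=\Psi^V$ the integral $Z^\pm(s,F)$ thus converges when $\operatorname{Re}s>0$. As in [11, §1], the Mellin transform of the equation $\Omega F_{\pm1}=(\nu_V^2-\frac14)F_{\pm1}$ is a recurrence:
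$$
\bigl((s+\tfrac12)^2-\nu_V^2\bigr)Z^\pm(s,F)=4\pi^2Z^\pm(s+2,F)\pm2\pi iZ^\pm(s+1,\partial_\theta F).
$$
For either kind of $V$, the first factor has modulus at least $\varepsilon^2$ when $-\frac12+\varepsilon\le\operatorname{Re}s\le1$. So $Z^\pm(s,\Psi^V)$ is regular for $\operatorname{Re}s>-\frac12$, and is $O((1+|\nu_V|)^{-N})$ locally uniformly there. We define
$$
\Theta(u,v;V)=Z^+(z,\Psi^V).
$$
The map $\iota$ preserves $V$ and exchanges the indices $\pm1$, so $Z^-(z,\Psi^V)=\Theta(v,u;V)$.

**5.** For the continuous spectrum put
$$
\psi_\nu(\mathrm g)=\int_0^\infty U(\mathrm a[r]\mathrm g)r^{\nu-1/2}\,d^\times r .
$$
By (4) this is regular for $\operatorname{Re}\nu>-\frac12$. It is $y^{1/2-\nu}$ times a function of $\theta$. Partial integration in $r$ and $\theta$ shows, locally uniformly in $\operatorname{Re}\nu$, that
$$
\psi_\nu=\sum_pa_p(\nu)\phi_p(\cdot;-\nu),\qquad a_p(\nu)\ll(1+|p|+|\nu|)^{-N}.
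$$
For $\operatorname{Re}\nu>\frac12$, (5) gives
$$
\int_0^\infty\Psi_0(\mathrm a[r]\mathrm g)r^{\nu-1/2}\,d^\times r=\frac{R(\frac12+\nu)}{\zeta(1+2\nu)}\psi_\nu(\mathrm g).\tag{8}
$$
Unfolding therefore yields
$$
\int_{\varGamma\backslash\mathrm G}\Psi(\mathrm g)E_{-p}(\mathrm g,\nu)\,d\mathrm g=\frac{R(\frac12+\nu)}{\zeta(1+2\nu)}a_p(\nu).
$$
This continues to $\operatorname{Re}\nu=0$, where the left side is $\langle\Psi,E_p(\cdot,-\nu)\rangle$. On that line, then,
$$
\Psi^\nu=\frac{R(\frac12+\nu)}{\zeta(1+2\nu)}\sum_pa_p(\nu)E_p(\cdot,-\nu).\tag{9}
$$

If $\phi$ is $y^{1/2-\nu}$ times a smooth function of $\theta$, a change of variable gives
$$
\mathcal A^\pm\phi(\mathrm a[y])=y^{1/2+\nu}\int_{-\infty}^\infty\phi(\mathrm{wn}[x])e(\mp xy)\,dx.\tag{10}
$$
We have $\phi_p(\mathrm{wn}[x];-\nu)=(1+x^2)^{\nu-1/2}\bigl(\frac{x-i}{x+i}\bigr)^p$, whose $j$-th derivative is $\ll(1+|p|+|\nu|)^j(1+|x|)^{2\operatorname{Re}\nu-1-j}$. If $y\ge1$, integrate by parts $N+2$ times. If $y<1$, estimate trivially on $|x|\le1/y$ and integrate by parts once on the rest. For $|\operatorname{Re}\nu|\le\frac12-\varepsilon$ the result is
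$$
\mathcal A^\pm\phi_p(\mathrm g;-\nu)\ll(1+|p|+|\nu|)^{N+2}\,y^{1/2-|\operatorname{Re}\nu|-\varepsilon}(1+y)^{-N}.\tag{11}
$$

The decay of $a_p(\nu)$ absorbs the first factor. Hence
$$
\Theta(u,v;\nu)=\int_0^\infty\mathcal A^+\psi_\nu(\mathrm a[y])y^z\,d^\times y
$$
is regular for $|\operatorname{Re}\nu|<\min(\frac12,\frac12+\operatorname{Re}z)$, and is $O((1+|\nu|)^{-N})$ on vertical lines in this strip. By (8), exchanging $u$ and $v$ composes $\psi_\nu$ with $\iota$. So the same integral with $\mathcal A^-$ is $\Theta(v,u;\nu)$.

From (9) and (b) we get, for $\operatorname{Re}\nu=0$,
$$
Z^+(z,\Psi^\nu)=\frac{R(\frac12+\nu)\,\Theta(u,v;\nu)}{\zeta(1+2\nu)\zeta(1-2\nu)},\tag{12}
$$
and likewise for $Z^-$ with $\Theta(v,u;\nu)$.

**6.** We come to the main step. Let $F$ be any of the components $\Psi^V$, $\Psi^\nu$; in the first case read $\nu_V$ for $\nu$. From (7), and from (9), (11) and (b), we have
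$$
F_0\ll(1+|\nu|)^{-N}y^{1/2}\quad(y>0),\qquad F-F_0\ll(1+|\nu|)^{-N}y^{-N}\quad(y\ge\tfrac12).\tag{13}
$$
Thus the expansion (2) of $\Psi$ converges absolutely and locally uniformly, and it holds at every point. In particular $\Psi_0=c+O(y^{1/2})$.

Now remove the constant terms at both ends of the path in (6):
$$
F^\flat(y)=F(\mathrm a[y])-F_0(\mathrm a[y])-F_0(\mathrm a[1/y]\mathrm w).
$$
For $y\ge1$, group the first term with the second. For $y\le1$, write the first term as $F(\mathrm a[1/y]\mathrm w)$ and group it with the third. Then (13) gives
$$
F^\flat(y)\ll(1+|\nu|)^{-N}\min(y,1/y)^{1/2}.\tag{14}
$$
Applying $\flat$ to the expansion (2) of $\Psi$, we obtain
$$
\Psi(\mathrm a[y])=\bigl\{\Psi_0(\mathrm a[y])+\Psi_0(\mathrm a[1/y]\mathrm w)-c\bigr\}+\sum_V(\Psi^V)^\flat(y)+\int_{(0)}(\Psi^\nu)^\flat(y)\frac{d\nu}{4\pi i}.\tag{15}
$$
By (14), this identity can be integrated term by term against $y^zd^\times y$ throughout $|\operatorname{Re}z|<\frac12$. That strip contains the central point.

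The individual integrals are evaluated by a classical remark, the one behind Müntz's formula [14, §2.11]. Let $P(y)$ be a linear combination of powers $y^{-\rho}$ with $\operatorname{Re}\rho=\sigma$. Suppose that the Mellin transform of $Q$ converges absolutely in a strip to the right of $\sigma$, and that of $Q-P$ in a strip to the left. *Then the two transforms are meromorphic continuations of each other.* To see this, note that the transform of $Q-1_{(0,1)}P$ converges in both strips, hence also between them. The remaining terms $\int_0^1Py^sd^\times y$ and $-\int_1^\infty Py^sd^\times y$ are the same rational function.

Take $Q(y)=(F-F_0)(\mathrm a[y])$, $P(y)=F_0(\mathrm a[1/y]\mathrm w)$ and $\sigma=\frac12$. By (1), the transform of $Q$ for $\operatorname{Re}s>\frac12$ is
$$
H(s+\tfrac12)\{Z^+(s,F)+Z^-(s,F)\},
$$
with $H=H_V$ or $H_\nu$. The same expression is therefore the transform of $F^\flat$ for $|\operatorname{Re}s|<\frac12$. Combining (6), (12) and (15), we have for $|\operatorname{Re}z|<\frac12$
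$$
\begin{aligned}
I(u,v)={}&M(u,v)+\sum_VH_V(\tfrac12+z)\{\Theta(u,v;V)+\Theta(v,u;V)\}\\
&+\int_{(0)}\frac{H_\nu(\frac12+z)R(\frac12+\nu)}{\zeta(1+2\nu)\zeta(1-2\nu)}\{\Theta(u,v;\nu)+\Theta(v,u;\nu)\}\frac{d\nu}{4\pi i},
\end{aligned}\tag{16}
$$
where
$$
M(u,v)=\int_0^\infty\bigl\{\Psi_0(\mathrm a[y])+\Psi_0(\mathrm a[1/y]\mathrm w)-c\bigr\}y^z\,d^\times y .
$$
The function in these last braces is $O(\min(y,1/y)^{1/2})$. So $M(u,v)$ is regular for $|\operatorname{Re}z|<\frac12$. It is real at $(\frac12,\frac12)$, because $\Psi$ is real there.

**7.** We next evaluate $M(u,v)$ for $0<\operatorname{Re}z<\frac12$. The term $\Psi_0(\mathrm a[y])$ is integrated directly by means of (3). In the rest, replace $y$ by $1/y$, and use (8) together with the above remark for $Q(y)=\Psi_0(\mathrm a[y]\mathrm w)$, $P=c$, $\sigma=0$. This gives
$$
M(u,v)=\frac{R(1+z)}{\zeta(2+2z)}\hat g(0)+\frac{R(1-z)}{\zeta(2-2z)}\psi_{1/2-z}(\mathrm w).\tag{17}
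$$

To express this through $\Theta$, take $\nu=\frac12-z$ with $\frac12<\operatorname{Re}z<1$. Then $x\mapsto\psi_\nu(\mathrm{wn}[x])$ is smooth and integrable. By (10), $\Theta(u,v;\nu)$ and $\Theta(v,u;\nu)$ are the integrals of its Fourier transform over the two half-lines. Fourier inversion at $x=0$ gives
$$
\Theta(u,v;\tfrac12-z)+\Theta(v,u;\tfrac12-z)=\psi_{1/2-z}(\mathrm w).\tag{18}
$$
Both sides are regular for $0<\operatorname{Re}z<1$, so (18) holds there.

Since $\Psi^\nu=\Psi^{-\nu}$, (12) shows that $R(\frac12+\nu)\Theta(u,v;\nu)$ is even in $\nu$. Hence (17) and (18) give
$$
M(u,v)=\frac{R(1+z)}{\zeta(2+2z)}\hat g(0)+\frac{R(z)}{\zeta(2-2z)}\bigl\{\Theta(u,v;z-\tfrac12)+\Theta(v,u;z-\tfrac12)\bigr\}.\tag{19}
$$

The expression in [11], where $A$ comes from a Maass form, has two more terms. By (18) their sum is $R(-z)\psi_{1/2-z}(\mathrm w)/\zeta(2-2z)$. This is regular at $(\frac12,\frac12)$ and vanishes there, because $R(0)=0$. So that expression has the same central value as (19).

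**8.** The decomposition is now proved. The weights in [11] are defined by a different formula, and the only purpose of this section is to show that they are the same functions.

Take the Fourier coefficient of index $f\ge1$ in (2) and integrate, using (1), (7) and (11). For any $h\in\mathcal S$ and $\operatorname{Re}s>0$ we get
$$
f^{s+1/2}\int_0^\infty\Psi_f(\mathrm a[y])y^sd^\times y=\sum_V\lambda_V(f)Z^+(s,\Psi^V)+\int_{(0)}\lambda_\nu(f)Z^+(s,\Psi^\nu)\frac{d\nu}{4\pi i}.\tag{20}
$$
Let $3<\operatorname{Re}(u+v)<4$. For $h=h_{u,v}$ and $s=z$, the left side is $f^{z+1/2}J_f$, where
$$
J_f=\sum_{n\ge1}\lambda(n)\lambda(n+f)n^{-u}(n+f)^{-v}\hat g(\log(1+f/n)).
$$

Motohashi fixes a large integer $\alpha$. He uses the automorphic function $\Psi(\tau)$ that satisfies (3) with the kernel $h_\tau=(y_1y_2)^{\alpha+1/2}e^{-\tau(y_1+y_2)}$, and the transform
$$
g^*(\xi)=2^{u+v+2\alpha}\int_0^1\frac{\hat g(\log\frac{1+x}{1-x})}{(1-x)^{u+\alpha}(1+x)^{v+\alpha}}\,x^\xi\,d^\times x .
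$$
With $\bullet$ standing for $V$ or $\nu$, put
$$
\Theta^*(\bullet)=\frac1{2\pi i}\int_{(1)}\frac{\tau^{\tau+2\alpha}}{\Gamma(\tau+2\alpha)}Z^+(\tau-1,\Psi(\tau)^\bullet)\,g^*(\xi)\,d\xi,\qquad\tau=u+v-\xi .
$$
By the definitions in [11, §§4, 6–8], $\Theta^*(\nu)$ is the right side of (12) with his weight in place of ours. Likewise $\Theta^*(V)$ is his cuspidal weight multiplied by the constant $\varrho_V(1)$ for which his $L_V$ equals $\varrho_V(1)H_V$. We must therefore show that
$$
d(\bullet)=\Theta^*(\bullet)-Z^+(z,\Psi^\bullet)
$$
vanishes.

We have $\|h_\tau\|_\alpha\ll|\tau|^{2\alpha}$, and $h_\tau$ is the limit in this norm of its smooth truncations. Our estimates each involve only one norm of $h$. So for large $\alpha$, (20) holds for $h_\tau$, with $Z^+\ll|\tau|^{2\alpha}(1+|\nu|)^{-3}$.

Put $s=\tau-1$ in it and multiply by $\tau^{\tau+2\alpha}/\Gamma(\tau+2\alpha)$, which is $O(|\tau|^{1/2})$ by Stirling's formula. The left side becomes
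$$
f^{\tau-1/2}\sum_{n\ge1}\lambda(n)\lambda(n+f)\frac{(n(n+f))^\alpha}{(2n+f)^{\tau+2\alpha}} .
$$
Now integrate against $g^*(\xi)\,d\xi/2\pi i$. This is allowed because $g^*$ decays rapidly, its integrand vanishing to infinite order at $x=1$. Mellin inversion at $x=f/(2n+f)$ gives $f^{z+1/2}J_f$ again. Hence
$$
\sum_V\lambda_V(f)d(V)+\int_{(0)}\lambda_\nu(f)d(\nu)\frac{d\nu}{4\pi i}=0\qquad(f\ge1).\tag{21}
$$

The function $d$ defines a finite complex measure on the spectrum. Push it forward by $\bullet\mapsto(\lambda_\bullet(q))_q$ to the compact space $\prod_q[-2\sqrt q,2\sqrt q]$, where $q$ runs over the primes. By (21) and the Hecke relations, the image annihilates every polynomial in the coordinates. It is therefore zero, by the Stone–Weierstrass theorem.

Different $V$ give different points. So do different pairs $\pm\nu$, since $H_\nu$ determines the pair. The atoms thus give $d(V)=0$, and then the even continuous function $d(\nu)$ vanishes as well.

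So the two systems of weights agree for $3<\operatorname{Re}(u+v)<4$ and $\operatorname{Re}\nu=0$, and hence so do their analytic continuations.

**9.** Write $\Theta_A(\bullet;g)=\Theta(\frac12,\frac12;\bullet)$. Setting $u=v=\frac12$ in (16), taking real parts, and using Section 7, we arrive at the result of [11], together with its analogue for holomorphic forms.

**Theorem.** *Let $A$ and $g$ be as in Section 2. The weights $\Theta_A(V;g)$ and $\Theta_A(\nu;g)$ decay faster than any power of the spectral parameter, and*
$$
\begin{aligned}
\mathcal M(A,g)=M(A;g)+2\operatorname{Re}\Bigl\{&\sum_VH_V(\tfrac12)\Theta_A(V;g)\\
&+\int_{(0)}\frac{\zeta(\frac12+\nu)\zeta(\frac12-\nu)}{\zeta(1+2\nu)\zeta(1-2\nu)}R(\tfrac12+\nu)\Theta_A(\nu;g)\frac{d\nu}{4\pi i}\Bigr\}.
\end{aligned}
$$
*If $A$ comes from a Maass form, the function*
$$
\begin{aligned}
\frac{R(u+v)}{\zeta(2(u+v))}\hat g(0)
&+\frac{R(u+v-1)}{\zeta(2(2-u-v))}\bigl\{\Theta(u,v;u+v-\tfrac32)+\Theta(v,u;u+v-\tfrac32)\bigr\}\\
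&+\frac{R(1-u-v)}{\zeta(2(2-u-v))}\bigl\{\Theta(u,v;\tfrac32-u-v)+\Theta(v,u;\tfrac32-u-v)\bigr\}
\end{aligned}
$$
*continues from $1<\operatorname{Re}(u+v)<2$ to a function regular at $(\frac12,\frac12)$, and $M(A;g)$ is its value there. With the last line omitted, the same is true for every $A$.*

The proof in [11] rests on the Kirillov map, uniform bounds for Whittaker functions taken from [3], and the continuation of shifted convolution series. It also needs bounds for $L_V$ that are uniform in $V$, and two shifts of contour across zeros of the zeta-function. Sections 3–7 use none of these. Section 8 shows in addition that Motohashi's weights do not depend on $\alpha$. For holomorphic forms, explicit decompositions were found earlier by Good [5] and Motohashi [9].

The closest earlier result is [2, Theorem 4]. It goes further in that it covers number fields and evaluates the transforms explicitly, which we have not attempted. Its main term already has the shape (17). It is stated for compactly supported kernels, which here would mean a compactly supported $\hat g$, and under a principal series hypothesis.

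In that argument, as in [11], part of the main term has to be recovered from the spectral side; see the account in [15, §3]. The simplification offered here is the identity (15). It displays the whole main term before any integration, and the elementary bound (14) makes it integrable at the centre, so no spectral sum or integral has to be continued analytically.

## References

[1] V. Blomer and G. Harcos. The spectral decomposition of shifted convolution sums. Duke Math. J., **144** (2008), 321–339.

[2] V. Blomer, S. Jana and P. D. Nelson. Local integral transforms and global spectral decomposition. arXiv:2404.10692.

[3] R. W. Bruggeman and Y. Motohashi. A new approach to the spectral theory of the fourth moment of the Riemann zeta-function. J. reine angew. Math., **579** (2005), 75–114.

[4] D. Bump. Automorphic Forms and Representations. Cambridge Univ. Press, Cambridge 1997.

[5] A. Good. The square mean of Dirichlet series associated with cusp forms. Mathematika, **29** (1982), 278–295.

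[6] H. Iwaniec. Spectral Methods of Automorphic Forms. Second edition, AMS, Providence 2002.

[7] H. Jacquet and J. A. Shalika. On Euler products and the classification of automorphic representations. I. Amer. J. Math., **103** (1981), 499–558.

[8] P. Michel and A. Venkatesh. The subconvexity problem for $\mathrm{GL}_2$. Publ. Math. IHÉS, **111** (2010), 171–271.

[9] Y. Motohashi. The mean square of Hecke $L$-series attached to holomorphic cusp-forms. RIMS Kokyuroku, **886** (1994), 214–227.

[10] Y. Motohashi. A note on the mean value of the zeta and $L$-functions. XIV. Proc. Japan Acad., **80A** (2004), 28–33.

[11] Y. Motohashi. A note on the mean value of the zeta and $L$-functions. XV. Proc. Japan Acad., **83A** (2007), 73–78. Quoted from arXiv:math/0703571.

[12] P. D. Nelson. Eisenstein series and the cubic moment for $\mathrm{PGL}_2$. arXiv:1911.06310.

[13] A. Reznikov. Rankin–Selberg without unfolding and bounds for spherical Fourier coefficients of Maass forms. J. Amer. Math. Soc., **21** (2008), 439–477.

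[14] E. C. Titchmarsh. The Theory of the Riemann Zeta-Function. Second edition, Clarendon Press, Oxford 1986.

[15] Z. Wang. Weyl bounds for $\mathrm{GL}_2\times\mathrm{GL}_2$ Rankin–Selberg $L$-functions via short spectral moments. arXiv:2610.27804.
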